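\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent{\it #1.}\quad}{\hfill$\Box$\vskip4mm}

\newcommand{\rin}{{\rm in}}
\newcommand{\ee}{{\rm e}}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Smooth Supersonic Flows in Infinite Expanding Nozzles\\
via a Single Transport Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Wang and Xin on global smooth
supersonic potential flows in two-dimensional infinite nozzles with a convex wall.
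It covers existence, uniqueness, the shape of the vacuum set and the behavior of the flow
at the vacuum boundary.
The two Riemann invariants are joined into one function, which solves a transport equation.
If the coefficient of this equation is frozen at any accelerating flow, then the solution is again
accelerating, and its derivative along streamlines has a bound independent of the coefficient.
One approximation therefore yields the whole flow, before and after the formation of vacuum.
No local existence theorem, continuation argument or free boundary problem is needed.
The proof also removes a hypothesis from the global Lipschitz estimate
and gives the exact order of the gradient of the speed at the vacuum boundary
when $1<\gamma<3$ and the wall is curved at the first vacuum point.
\\[6pt]
{\sl 2020 Mathematics Subject Classification:} 76J20 76N10 35L50 35L80
\end{abstract}

\tableofcontents

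\section{Introduction}

The subject of this paper is a steady supersonic gas entering a two-dimensional
nozzle which widens without end.
One would like to know whether the flow stays smooth, whether it fills the nozzle,
and how it meets the vacuum if it does not.
For symmetric nozzles with a convex wall, Wang and Xin answered these questions
in the main theorem of \cite{WX} (Theorem 5.2 there; we use the numbering of the arXiv version).
Our purpose is to prove that theorem, with all its assertions, by a much shorter argument.

The theorem was used in \cite{WX} to continue to infinity the local transonic flows of \cite{WX2},
and it has recently been applied to sonic-supersonic flows in \cite{QWZ}.
The wave patterns in a divergent duct are described in \cite{CF}.
For a uniform incoming flow, Chen and Qu \cite{CQ} constructed a global piecewise smooth solution,
possibly with vacuum, with the help of the hodograph transformation.
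Lai \cite{Lai} and Pandey and Raja Sekhar \cite{PR} treated small perturbations of a uniform incoming flow
for the full Euler system, by solving Goursat problems and slip boundary problems in turn.
These works do not cover the incoming flows of \cite{WX}, which may be far from uniform,
and we know of no proof of the full theorem other than the original one.

Let $\Omega$ be the upper half of the nozzle. It is bounded by the $x$-axis,
a convex wall $y=f(x)$ $(l_0\le x<l_1)$ and an inlet $x=\Upsilon(y)$ $(0\le y\le f(l_0))$.
The velocity potential $\varphi$ is to satisfy
\begin{align}
\label{p1}
&\mbox{div}(\rho\nabla\varphi)=0&&\mbox{in }\Omega,
\\
\label{p2}
&\varphi=0,\quad|\nabla\varphi|=q_0(y)&&\mbox{on the inlet},
\\
\label{p3}
&\rho\varphi_y=0&&\mbox{on the axis},
\\
\label{p4}
&\rho(\varphi_y-f'\varphi_x)=0&&\mbox{on the wall},
\end{align}
where $\rho=\big(1-\frac{\gamma-1}2|\nabla\varphi|^2\big)^{1/(\gamma-1)}$ and $\gamma>1$.
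The theorem, stated in full as Theorem \ref{main} below, says that a rarefactive incoming flow
has a unique global smooth continuation.
Either the gas fills the nozzle, or it leaves the wall at one point along the tangent.
In the second case the speed is globally Lipschitz continuous,
and its gradient vanishes on the vacuum boundary beyond that point.

In \cite{WX}, a system for the derivatives of the flow is solved on short intervals by the Schauder theorem,
and the solution is extended step by step to the first vacuum point.
A free boundary problem is then solved beyond that point by a second approximation.
The final estimates use a growth estimate for the speed and
a proof that no characteristic runs into the vacuum boundary.

We linearize the equation for the Riemann invariants themselves.
After reflection in the axis they form one function $w$ of the potential $\varphi$
and the stream function $\psi$, and
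$$
w_\varphi+kw_\psi=0,
$$
where $k$ is a decreasing function of the speed.
For any given coefficient $k>0$, the derivative $w_\varphi$ is multiplied along a characteristic by
$\exp\int k_\varphi/k$. This factor lies in $(0,1]$ as soon as $k_\varphi\le0$.
So the bounds $0\le w_\varphi\le M$ hold already for the linear problem, on intervals of any length,
however small $k$ is. The lower bound in turn gives $k_\varphi\le0$ for the coefficient computed from $w$.
Hence a small delay in the coefficient produces global approximate solutions, and their limit is the whole flow.
A maximum principle with the weight $m^2-\psi^2$, where $m$ is the mass flux, confines the vacuum to the
outermost streamline. The inequality $w_\varphi\ge0$ forces this streamline to be straight once it is in vacuum.

Several ingredients come from earlier work.
The use of the potential plane and the differential equations \eqref{ric1}, \eqref{ric2} are in \cite{WX},
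where the equation for $w_\varphi$ serves to estimate a solution already constructed.
The Riccati equation in \eqref{ric2} goes back to Lax \cite{Lax}, and our Lemma \ref{decay}
is a shortened and sharpened form of the estimates at the vacuum boundary in \cite{WX}.
That monotone data give global smooth solutions of $2\times2$ systems is classical, see \cite{Li}.
The maximum principle without weight is \cite[Lemma 2.2]{WX};
see also Chen \cite{C} and, for the resulting lower bound of the density, Lin \cite{Lin}.
The delay is Tonelli's device for ordinary differential equations,
the upper and lower limits in $\S\,3.2$ are those of Barles and Perthame \cite{BP},
and the limit in \eqref{bus} is the one defining a Busemann function.
No result of these papers is assumed. Apart from basic real analysis and ordinary differential equations,
we use only the interior $H^2$ regularity for the Poisson equation.
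The other results of \cite{WX}, such as the criteria for shocks and for vacuum, are not treated here.

The rest of the paper has four sections.
In $\S\,2$ we state the theorem and derive the transport equation, which is solved in $\S\,3$.
The vacuum is studied in $\S\,4$.
In $\S\,5$ we return to the physical plane and prove uniqueness.

\section{Formulation of the problem and the main theorem}

\subsection{Governing equations}

Set $c_*=\sqrt{2/(\gamma+1)}$ and $c^*=\sqrt{2/(\gamma-1)}$.
The flow is sonic where its speed $q=|\nabla\varphi|$ equals $c_*$, and there is a vacuum where $q=c^*$.
For $c_*<q<c^*$, the sound speed, the Mach angle and the Prandtl--Meyer function are
$$
c=\Big(1-\frac{\gamma-1}2q^2\Big)^{1/2},\qquad
\mu=\arcsin\frac cq,\qquad
\nu=\int_{c_*}^q\frac{\cot\mu}{q}\,dq .
$$
As $q$ increases to $c^*$, $\nu$ increases to a finite limit $\nu^*$.
We regard $q$, $\mu$ and $\rho=c^{2/(\gamma-1)}$ as functions of $\nu$.
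Then $q'=q\tan\mu$ and $(\rho q)'=-\rho q\cot\mu$. Put
$$
k=\rho\tan\mu,\qquad
a=-\frac{k'}{2k}=\frac{\gamma+1}{4\sin\mu\cos^3\mu}>0,\qquad
\delta=\nu^*-\nu,\qquad
\lambda=\frac{\gamma+1}{\gamma-1}>1 .
$$
We write $A\asymp B$ if $A/B$ lies between two positive constants.
Given $c_1\in(c_*,c^*)$ and $\nu_1=\nu(c_1)$, the relation $c\asymp(c^*-q)^{1/2}$ gives
\begin{align}
\label{asy}
(c^*-q)^{1/2}\asymp\tan\mu\asymp a^{-1}\asymp\delta,\qquad k\asymp\delta^\lambda,
\qquad\nu_1\le\nu<\nu^*.
\end{align}

Identify $\mathbb R^2$ with $\mathbb C$, keep the dot for the Euclidean scalar product,
and write $\nabla\varphi=q\ee^{i\theta}$.
Let the subscripts $s$ and $n$ denote derivatives in the directions $\ee^{i\theta}$ and $i\ee^{i\theta}$.
Irrotationality and \eqref{p1} read $q_n=q\theta_s$ and $(\rho q)_s+\rho q\theta_n=0$, that is,
\begin{align}
\label{intr}
\theta_s=\nu_n\tan\mu,\qquad\nu_s=\theta_n\tan\mu,
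\end{align}
or equivalently
\begin{align}
\label{riem}
\ee^{i(\theta\pm\mu)}\cdot\nabla(\nu\mp\theta)=0 .
\end{align}
The stream function is defined by $\nabla\psi=i\rho\nabla\varphi$.
In the coordinates $(\varphi,\psi)$ one has $\partial_s=q\partial_\varphi$ and $\partial_n=\rho q\partial_\psi$.
Thus \eqref{intr} becomes
\begin{align}
\label{chap}
\theta_\varphi=k\nu_\psi,\qquad\nu_\varphi=k\theta_\psi,
\end{align}
and the gradients in the physical plane are
\begin{align}
\label{grad}
\nabla q=q^2\ee^{i\theta}(\nu_\varphi\tan\mu+i\theta_\varphi),\qquad
\nabla\theta=q\ee^{i\theta}(\theta_\varphi+i\nu_\varphi\cot\mu).
\end{align}

\subsection{The smooth supersonic flow problem in the physical plane}

The hypotheses are those of \cite{WX}.
Let $0<l_0<l_1\le+\infty$, $f\in C^2([l_0,l_1))$, $\Upsilon\in C^2([0,f(l_0)])$
and $q_0\in C^1([0,f(l_0)])$ satisfy
\begin{gather}
\label{h1}
f(l_0)>0,\quad f'(l_0)\ge0,\quad f''\ge0,\quad\lim_{x\to l_1^-}(x+f(x))=+\infty,
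\\
\label{h2}
\Upsilon(f(l_0))=l_0,\quad\Upsilon'(0)=0,\quad\Upsilon'(f(l_0))=-f'(l_0),\quad\Upsilon''\le0,
\\
\label{h3}
c_*<c_1\le q_0<c^*,\qquad|q_0'|\le\frac{-\Upsilon''}{1+(\Upsilon')^2}\,q_0\tan\mu_0,
\\
\label{h4}
q_0'(0)=0,\qquad q_0'(f(l_0))=\frac{f''(l_0)}{1+(f'(l_0))^2}\,q_0(f(l_0)).
\end{gather}
Here $\mu_0$ is the Mach angle at the speed $q_0$.
In \cite{WX} the factor $q\tan\mu$ is written as $\big(-q^2\rho/(\rho+2q^2\,d\rho/d(q^2))\big)^{1/2}$.
If $l_1<+\infty$, we put $f=+\infty$ on $[l_1,+\infty)$.

\begin{definition}
\label{def}
A solution to the problem \eqref{p1}--\eqref{p4} is a function $\varphi\in C^1(\overline\Omega)$ such that
$q=|\nabla\varphi|$ is Lipschitz continuous on bounded subsets of $\overline\Omega$,
$c_*<q\le c^*$ in $\Omega$, \eqref{p1} holds in distributions, \eqref{p2}--\eqref{p4} hold pointwise,
and $\nabla\varphi$ points into $\Omega$ on the inlet.
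As in \cite{WX}, uniqueness refers to the density $\rho$ and the momentum $\rho\nabla\varphi$.
\end{definition}

\begin{theorem}
\label{main}
Under the assumptions \eqref{h1}--\eqref{h4}, the problem \eqref{p1}--\eqref{p4} has a unique solution.
Exactly one of the following cases occurs.

\smallskip
{\rm\bf Case I} (no vacuum).
$\varphi\in C^2(\overline\Omega)$ and $c_1\le q<c^*$ on $\overline\Omega$.
If the curvature $f''(1+(f')^2)^{-3/2}$ is bounded, then $q$ is globally Lipschitz continuous.

\smallskip
{\rm\bf Case II} (vacuum).
There is a point $P_0=(x_0,f(x_0))$ with $l_0<x_0<l_1$ for which the following holds.
Let $\theta_0=\arctan f'(x_0)$, $\be=\ee^{i\theta_0}$, $L=\{P_0+t\be:t\ge0\}$ and
$$
V=\big\{(x,y):x\ge x_0,\ f(x_0)+f'(x_0)(x-x_0)\le y\le f(x)\big\}.
$$

{\rm(i)} The set of vacuum points is $V$, and $\nabla\varphi=c^*\be$ on $L$.
On $\overline\Omega\setminus V$, $\varphi$ is of class $C^2$, $c_1\le q<c^*$
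and $0\le\varphi_y<f'(x_0)\varphi_x$.

{\rm(ii)} $q(x,f(x))=c^*-O((x_0-x)^2)$ as $x\to x_0^-$.

{\rm(iii)} $q$ is globally Lipschitz continuous.

{\rm(iv)} $q\in C^1(\overline\Omega\setminus\{P_0\})$.
As a point of $L\setminus\{P_0\}$ is approached from $\Omega\setminus V$,
$$
\nabla q\to0,\qquad(c^*-q)^{1/2}\nabla\theta\to0 .
$$
If $1<\gamma\le2$, then $\rho\nabla\varphi\in C^1(\overline\Omega\setminus\{P_0\})$.

{\rm(v)} Let $1<\gamma<3$ and $f''(x_0)>0$, and let $\bv$ be a vector with $\bv\cdot i\be>0$.
In the same limit as in {\rm(iv)}, $\nabla q\cdot\bv\asymp(c^*-q)^{1/2}$.
In particular, for every $\varepsilon\ge0$,
$$
(c^*-q)^{-(\gamma+1+\varepsilon)/(4\gamma-4)}\,\nabla q\cdot(-1,f'(x_0))\to+\infty .
$$
\end{theorem}

\begin{remark}
This is \cite[Theorem 5.2]{WX} with two improvements.
There, the Lipschitz bound in Case I also requires the last inequality of \eqref{h3} to be strict,
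and {\rm(v)} consists of the last limit for $\varepsilon>0$.

Three conventions have been made explicit.
The gas enters at the inlet, which excludes the solution $-\varphi$.
The condition \eqref{p3} holds on the whole lower boundary, even if $l_1<+\infty$.
Finally, $V$ is the whole closed region between $L$ and the wall.
It is the closure of the open region $\Omega_{\rm v}$ of \cite{WX} unless the wall is straight just after $P_0$,
in which case that straight piece is in vacuum too.
\end{remark}

\subsection{A single transport equation in the potential plane}

On the inlet, $\theta=-\arctan\Upsilon'$ and $d\psi=\rho q_0(1+(\Upsilon')^2)^{1/2}dy$.
Take $\psi=0$ on the axis and let $m$ be the value of $\psi$ at the wall.
The inlet data are then functions $\nu_\rin,\theta_\rin\in C^1([0,m])$,
and \eqref{h3} says precisely that $\nu_1\le\nu_\rin<\nu^*$ and $|\nu_\rin'|\le\theta_\rin'$.
Let $\Theta(\sigma)\in[0,\pi/2)$ be the inclination of the wall at arc length $\sigma\in[0,+\infty)$ from the inlet.
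Its curvature $\kappa=\Theta'$ is continuous and nonnegative.

Set $S=[0,+\infty)\times[-m,m]$ and $S_T=[0,T]\times[-m,m]$.
For a function $u$ and a set $K$, write
$$
u^\sharp(\varphi,\psi)=u(\varphi,-\psi),\qquad K^+=K\cap\{\psi\ge0\}.
$$
Extend $\nu$ evenly and $\theta$ oddly in $\psi$, and put $w=\nu-\theta$, so that
\begin{align}
\label{nt}
\nu=\frac12(w^\sharp+w),\qquad\theta=\frac12(w^\sharp-w).
\end{align}
The system \eqref{chap} and the boundary conditions take the form
\begin{align}
\label{w1}
&w_\varphi+k(\nu)w_\psi=0,\qquad w(0,\cdot)=w_\rin=\nu_\rin-\theta_\rin,
\\
\label{w2}
&w(\varphi,-m)=w(\varphi,m)+2\Theta(\sigma(\varphi)),\qquad
\sigma(\varphi)=\int_0^\varphi\frac{dt}{q(\nu(t,m))}.
\end{align}
Since $\theta_\rin(0)=\nu_\rin'(0)=0$, we have $w_\rin\in C^1([-m,m])$.
Set $U_\rin=-k(\nu_\rin)w_\rin'$.
On $[0,m]$ one has $k(\nu_\rin)\nu_\rin'=q_0'q_0^{-2}(1+(\Upsilon')^2)^{-1/2}$, so \eqref{h2}--\eqref{h4} give
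\begin{align}
\label{comp}
U_\rin\ge0,\qquad
w_\rin(-m)=w_\rin(m)+2\Theta(0),\qquad
U_\rin(-m)=U_\rin(m)+\frac{2\kappa(0)}{q(\nu_\rin(m))}.
\end{align}

\section{Smooth supersonic flows in the potential plane}

\subsection{Linear problems}

Call a continuous function $\tilde\nu:S_T\to[\nu_1,\nu^*)$ {\it admissible} if it is even in $\psi$,
nondecreasing in $\varphi$, equal to $\nu_\rin$ at $\varphi=0$,
and of class $C^1$ on each of finitely many closed slabs $[t',t'']\times[-m,m]$ covering $S_T$.
Consider the linear problem obtained by writing $\tilde\nu$ for $\nu$ in \eqref{w1}, \eqref{w2}.

The {\it ray} of a point $P=(\varphi,\psi)$ is the curve $(t,\Psi(t))$, $0\le t\le\varphi$,
obtained by solving $\Psi'=k(\tilde\nu(t,\Psi))$ backward from $P$.
Whenever it reaches $\psi=-m$ at a time $t_j>0$, called a {\it reflection time}, it resumes from $(t_j,m)$.
As $\tilde\nu$ is even, a ray is just an integral curve of a Lipschitz field
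on the cylinder obtained by gluing the edges $\psi=\pm m$.

\begin{lemma}
\label{lin}
For admissible $\tilde\nu$, the linear problem has a unique solution $w\in C^1(S_T)$.
With $U=w_\varphi$, it is given in terms of the ray of $P$ by
\begin{align}
\label{fw}
w(P)&=w_\rin(\Psi(0))+2\sum_j\Theta(\sigma(t_j)),
\\
\label{fU}
U(P)&=U_\rin(\Psi(0))E(0)+\sum_jb(t_j)E(t_j),
\end{align}
where
$$
b(t)=\frac{2\kappa(\sigma(t))}{q(\tilde\nu(t,m))},\qquad
E(t)=\exp\Big\{-2\int_t^\varphi\big(a(\tilde\nu)\tilde\nu_\varphi\big)(\tau,\Psi(\tau))\,d\tau\Big\}.
$$
There is a constant $M=M(T)>0$, independent of $\tilde\nu$, such that
\begin{align}
\label{bound}
0\le U(P)\le U_\rin(\Psi(0))+\sum_jb(t_j)\le M,\qquad P\in S_T.
\end{align}
Moreover, $(w+w^\sharp)/2$ is nondecreasing in $\varphi$ and along rays.
\end{lemma}

\begin{proof}
Write $\tilde k=k(\tilde\nu)$. The method of characteristics gives \eqref{fw}.
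Between reflections, the variational equation shows that $w_\psi$ is multiplied along a ray by
$\exp(-\int\tilde k_\psi)$, while $\tilde k$ is multiplied by $\exp\int(\tilde k_\varphi/\tilde k+\tilde k_\psi)$.
So $U=-\tilde kw_\psi$ is multiplied by $\exp\int\tilde k_\varphi/\tilde k$,
and $\tilde k_\varphi/\tilde k=-2a(\tilde\nu)\tilde\nu_\varphi$.
At a reflection, $U$ increases by $b$, by \eqref{w2}. This is \eqref{fU}.
By \eqref{comp}, both formulas are continuous across the ray issuing from the corner $(0,-m)$.
Hence $w\in C^1(S_T)$.

Now $0<E\le1$ since $\tilde\nu_\varphi\ge0$.
The reflection times are at least $2m/k(\nu_1)$ apart,
and $0\le b\le2c_1^{-1}\max_{[0,T/c_1]}\kappa$. This proves \eqref{bound}.
Finally, $w^\sharp_\varphi=\tilde kw^\sharp_\psi=U^\sharp$.
So $(w+w^\sharp)/2$ has the derivative $(U+U^\sharp)/2$ in $\varphi$
and the derivative $U^\sharp$ along rays. Being even, it does not jump at reflections.
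\end{proof}

\subsection{Existence}

\begin{proposition}
\label{exist}
There are a continuous function $\nu:S\to[\nu_1,\nu^*]$, even in $\psi$, nondecreasing in $\varphi$
and equal to $\nu_\rin$ at $\varphi=0$, and a $C^1$ function $w$ on the set
$$
G=\{P\in S:\nu(P)<\nu^*\},
$$
such that $\nu=(w+w^\sharp)/2$ and \eqref{w1}, \eqref{w2} hold in $G$.
The ray of each point of $G$ lies in $G$, $\nu$ is nondecreasing along it,
and \eqref{fw}--\eqref{bound} hold in $G$ with $\tilde\nu=\nu$.
\end{proposition}

\begin{proof}
{\bf Step I}\quad The delayed problem.

Let $\varepsilon>0$ satisfy $\nu_\rin\le\nu^*-2\varepsilon$.
Choose $\chi_\varepsilon\in C^1(\mathbb R)$ with $\chi_\varepsilon(s)=s$ for $s\le\nu^*-2\varepsilon$,
$0\le\chi_\varepsilon'\le1$ and $\chi_\varepsilon\le\nu^*-\varepsilon$.
Let $w_\varepsilon$ solve the linear problem with the coefficient
$$
\tilde\nu_\varepsilon(\varphi,\psi)=\chi_\varepsilon\big(\nu_\varepsilon(\max\{\varphi-\varepsilon,0\},\psi)\big),
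\qquad\nu_\varepsilon=\frac12(w_\varepsilon+w_\varepsilon^\sharp).
$$
This defines $w_\varepsilon\in C^1(S)$ by induction.
Indeed, once $w_\varepsilon$ is known on $S_{j\varepsilon}$, the function $\tilde\nu_\varepsilon$
is known and admissible on $S_{(j+1)\varepsilon}$, and Lemma \ref{lin} applies there.
In particular, $U_\varepsilon=\partial_\varphi w_\varepsilon$ satisfies \eqref{bound}.

{\bf Step II}\quad Convergence of the coefficients.

Let $F(s)=\int_s^{\nu^*}k$ for $\nu_1\le s\le\nu^*$, and $F(s)=0$ for $s>\nu^*$.
Since $\tilde\nu_\varepsilon\le\nu_\varepsilon$, we have $|F'(\nu_\varepsilon)|\le k(\tilde\nu_\varepsilon)\le k(\nu_1)$.
On $S_T$, also $0\le\partial_\varphi\nu_\varepsilon\le M$ and $k(\tilde\nu_\varepsilon)|\partial_\psi\nu_\varepsilon|\le M$.
So the functions $F(\nu_\varepsilon)$ are bounded and uniformly Lipschitz continuous on each $S_T$.
As $F$ is strictly decreasing on $[\nu_1,\nu^*]$, the Arzel\`a--Ascoli theorem gives a sequence $\varepsilon\to0$,
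fixed from now on, along which $\min\{\nu_\varepsilon,\nu^*\}$ converges locally uniformly on $S$.
The limit $\nu$ is continuous on $S$ and locally Lipschitz continuous on $G$.
Since $|\tilde\nu_\varepsilon-\min\{\nu_\varepsilon,\nu^*\}|\le(M+2)\varepsilon$ on $S_T$,
also $\tilde\nu_\varepsilon\to\nu$, and the corresponding functions $\sigma$ and $b$ converge locally uniformly.

Let $P_\varepsilon\to P\in G$. On the $\tilde\nu_\varepsilon$-ray of $P_\varepsilon$, Lemma \ref{lin} gives
$\nu_\varepsilon\le\nu_\varepsilon(P_\varepsilon)\to\nu(P)<\nu^*$.
So these rays eventually stay in a compact subset of $G$, where $k(\nu)$ is positive and Lipschitz continuous.
They therefore converge on the cylinder to the $\nu$-ray of $P$, and $\nu$ is nondecreasing along it.
It follows that each of the compact symmetric sets
\begin{align}
\label{K}
K=\{P\in S_T:\nu(P)\le\bar\nu\},\qquad T>0,\quad\bar\nu<\nu^*,
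\end{align}
contains, with any point, its ray and the horizontal segment to its left. These sets exhaust $G$.

{\bf Step III}\quad Convergence of the derivatives.

For $P\in G$, let $d(P)$ be the upper limit minus the lower limit of $U_\varepsilon(P')$
as $\varepsilon\to0$ and $P'\to P$ in $S$.
Then $d$ is upper semicontinuous, and $0\le d\le M$ on $K$.
Fix $P\in K$, take two sequences realizing these limits, and compare the values given by \eqref{fU}.

By Step II the rays converge, and so do the reflection times, since $k>0$ on the limit ray.
(If that ray starts at a corner, there may be an extra reflection at a time tending to $0$.
By \eqref{comp} it does not affect the limit.)
So the coefficients of the factors $E$ have the same limits for both sequences, with sum at most $M$.
For small $\varepsilon$ the cut-off is inactive on the rays.
There $2\partial_\varphi\tilde\nu_\varepsilon(t,\cdot)$ equals
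$(U_\varepsilon+U_\varepsilon^\sharp)(t-\varepsilon,\cdot)$ for $t>\varepsilon$ and vanishes for $t<\varepsilon$.
The integrands in $E$ are uniformly bounded, and $|\ee^{-x}-\ee^{-y}|\le|x-y|$ for $x,y\ge0$.
Hence Fatou's lemma gives
$$
d(P)\le M\int_0^\varphi\big(a(\nu)(d+d^\sharp)\big)(t,\Psi(t))\,dt .
$$
With $A=\max_Ka(\nu)$, iteration yields $d\le M(2AM\varphi)^n/n!$ on $K$ for all $n$. Thus $d=0$.

This means that $U_\varepsilon$ converges locally uniformly on $G$.
So do $w_\varepsilon=w_\rin+\int_0^\varphi U_\varepsilon$ and
$\partial_\psi w_\varepsilon=-U_\varepsilon/k(\tilde\nu_\varepsilon)$.
All the assertions now follow by passing to the limit.
\end{proof}

From now on $\nu$ and $w$ are these functions, and $\theta$ is defined on $G$ by \eqref{nt}.
Then \eqref{chap} holds, and with $z=U/k=-w_\psi$,
\begin{align}
\label{der}
2\nu_\varphi=U^\sharp+U,\qquad2\theta_\varphi=U^\sharp-U,\qquad
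2\theta_\psi=z^\sharp+z,\qquad2\nu_\psi=z^\sharp-z .
\end{align}
Since $U\ge0$,
\begin{align}
\label{mono}
|\theta_\varphi|\le\nu_\varphi,\qquad|\nu_\psi|\le\theta_\psi .
\end{align}
Let $D=\partial_\varphi+k\partial_\psi$ denote the derivative along rays.
Between reflections, \eqref{der} and \eqref{fU} give
\begin{align}
\label{ric1}
D\nu=U^\sharp,\qquad DU=-aU(U+U^\sharp).
\end{align}
Hence $Dk=-2akU^\sharp$, and for $z$ and $Y=k^{-1/2}U$ we get
\begin{align}
\label{ric2}
Dz=akz(z^\sharp-z),\qquad DY=-ak^{1/2}Y^2 .
\end{align}

\section{Vacuum in a smooth supersonic flow}

\subsection{Location of the vacuum}

\begin{lemma}
\label{mp}
Let $0\le t_0<T$, and assume that the segment $\varphi=t_0$ lies in $G$.
Let $\omega\in C^1([-m,m])$ be even and nonnegative, with $\omega(m)b=0$ on $[t_0,T]$.
Then $G$ contains every point of $S_T$ at which $\omega(\psi)>0$.
\end{lemma}

\begin{proof}
Take $N>M(T)\max|\omega'|$ and set $g=\omega z-N(\varphi-t_0)$.
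We claim that $g\le\max_{\varphi=t_0}\omega z$ on $G\cap\{t_0\le\varphi\le T\}$.
If not, the maximum of $g$ over $K\cap\{\varphi\ge t_0\}$ exceeds this number for some $K$ in \eqref{K}.
At a maximum point $P$ we then have $\varphi>t_0$ and $\omega z>0$.
If $P$ lies on $\psi=-m$, then $b(\varphi)=0$, so $g$ takes the same value at $(\varphi,m)$.
We may therefore assume that $\psi>-m$.
The last piece of the ray of $P$ lies in $K$ and has no reflection, so $Dg(P)\ge0$.
But $z^\sharp(P)\le z(P)$, because $K$ is symmetric and $\omega$ is even. By \eqref{ric2},
$$
Dg=\omega akz(z^\sharp-z)+\omega'U-N<0\quad\mbox{at }P.
$$
This contradiction proves the claim.

Let $H(\nu)=\int_{\nu_1}^\nu k^{-1}$. By \eqref{asy}, $H(\nu)\to+\infty$ as $\nu\to\nu^*$.
On a segment $[t_0,T]\times\{\psi\}$ with $\omega(\psi)>0$, the claim bounds
$\partial_\varphi H(\nu)=(z+z^\sharp)/2$ as long as the segment is in $G$.
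Since $\nu$ is continuous, the segment cannot leave $G$.
Points with $\varphi<t_0$ lie in $G$ by monotonicity.
\end{proof}

\begin{proposition}
\label{vac}
Exactly one of the following cases occurs.

{\rm\bf Case I.} $G=S$, and $0\le\theta<\pi/2$ on $S^+$.

{\rm\bf Case II.} $S\setminus G=[\zeta,+\infty)\times\{\pm m\}$ for some $\zeta>0$.
With $\theta_0=\Theta(\sigma(\zeta))$, one has $0\le\theta<\theta_0$ on $G^+$,
and $\theta$ extends continuously to $S^+$ by the value $\theta_0$.
\end{proposition}

\begin{proof}
Lemma \ref{mp} with $t_0=0$ and $\omega=m^2-\psi^2$ shows that $G$ contains all points with $|\psi|<m$.
As $\nu(\cdot,m)$ is continuous and nondecreasing, $G$ has one of the two stated forms.
Since $\theta(\varphi,0)=0$ and $\theta_\psi\ge0$, we have $\theta\ge0$ on $G^+$,
and $\theta(\varphi,\cdot)\le\Theta(\sigma(\varphi))$ whenever $(\varphi,m)\in G$.

Consider Case II. For $t<\zeta$ and $(\varphi,\psi)\in G^+$ with $\varphi\ge t$, the first inequality in \eqref{mono} gives
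$$
|\theta(\varphi,\psi)-\theta(t,\psi)|\le\nu^*-\nu(t,\psi).
$$
Let $(\varphi,\psi)$ tend to a point of $[\zeta,+\infty)\times\{m\}$, and then let $t\to\zeta^-$.
This shows that $\theta(\varphi,\psi)\to\theta_0$.

For $\varphi\ge\zeta$ and $0\le\psi<m$, the second inequality in \eqref{mono} now gives $\theta_0-\theta\ge\nu^*-\nu>0$.
For $\varphi<\zeta$ we have $\Theta(\sigma(\varphi))<\theta_0$.
Otherwise $b=0$ on $[\varphi,\zeta]$, and Lemma \ref{mp} with $\omega=1$ would give $(\zeta,m)\in G$.
\end{proof}

\begin{remark}
For a straight wall $b=0$, so Lemma \ref{mp} with $\omega=1$ shows that Case I occurs.
\end{remark}

\subsection{Global bounds and behavior of the flow near the vacuum}

\begin{lemma}
\label{glob}
$U$ is bounded on $G$ in Case II, and also in Case I if $\kappa$ is bounded.
\end{lemma}

\begin{proof}
In Case II all reflection times are less than $\zeta$, since rays stay in $G$.
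So the number and the size of the terms in \eqref{bound} are bounded.

In Case I, $b$ is bounded, and there is nothing to prove if $\kappa\equiv0$.
Otherwise $\Theta(\sigma(t_*))>0$ for some $t_*$, because $\sigma(t)\ge t/c^*$.
Each reflection after $t_*$ contributes at least $2\Theta(\sigma(t_*))$ to \eqref{fw}, and no reflection contributes
a negative amount. Since $|w|<\nu^*+\pi/2$, the number of reflections on a ray is bounded,
and \eqref{bound} applies again.
\end{proof}

\begin{lemma}
\label{decay}
In Case II, let $P=(\varphi,\psi)\in G^+$ tend to $(\bar\varphi,m)$, where $\bar\varphi>\zeta$.

{\rm(i)} $U(P)\to0$ and $U^\sharp(P)\to0$.

{\rm(ii)} If $\gamma<3$ and $b(\zeta)>0$, then $U(P)=o(\delta(P))$ and $U^\sharp(P)\asymp\delta(P)$.
\end{lemma}

\begin{proof}
(i) Let $M$ bound $U$ on $G$. The ray of $P$ has no reflection for $\zeta\le t\le\varphi$.
If $U(P)>0$, then \eqref{ric1} and \eqref{asy} show that on this arc
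$$
D(1/U)\ge a\ge\frac1{C\delta},\qquad\delta\le\delta(P)+M(\varphi-t).
$$
Therefore
$$
\frac1{U(P)}\ge\frac1{CM}\ln\Big(1+\frac{M(\varphi-\zeta)}{\delta(P)}\Big)\to+\infty .
$$
The same argument applies at the mirror point $P^\sharp=(\varphi,-\psi)$.

(ii) Here $\lambda>2$. Fix $T>\bar\varphi$.
A ray traced backward from a point of $G^+\cap S_T$ meets the set $S_T\cap\{\varphi=0\mbox{ or }\psi=0\}$
before any reflection. This set is a compact subset of $G$, and $DY\le0$. Hence $Y$ is bounded on $G^+\cap S_T$, that is,
\begin{align}
\label{small}
U\le C\delta^{\lambda/2}\quad\mbox{on }G^+\cap S_T .
\end{align}
In particular $U(P)=o(\delta(P))$.

Trace the ray of $P^\sharp$ backward to the first point $Q$ with $\psi=-m$ or $\varphi=0$.
This arc lies in $\psi\le0$, so \eqref{small} gives $0\le-D\delta=U^\sharp\le C\delta$ on it.
Thus $\delta\asymp\delta(P)$ on the whole arc, and in particular $\delta(Q)\to0$.
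Since $Q\in G$, this forces $Q\to(\zeta,-m)$.
As $U(t,-m)\ge b(t)$ for $t<\zeta$, we get $U(Q)\asymp1$.
The duration of the arc tends to $\bar\varphi-\zeta>0$.
Integrating $D(1/Y)=ak^{1/2}$ over it and using \eqref{asy}, we find
$$
\frac{k^{1/2}(P)}{U^\sharp(P)}=\frac{k^{1/2}(Q)}{U(Q)}+\int ak^{1/2}\,dt
\asymp\delta(P)^{\lambda/2}+\delta(P)^{\lambda/2-1}\asymp\delta(P)^{\lambda/2-1}.
$$
Hence $U^\sharp(P)\asymp\delta(P)$.
\end{proof}

\section{Global smooth supersonic flows in the physical plane}

\subsection{Existence and properties}

In Case II of Proposition \ref{vac}, let $P_0$ be the point of the wall at arc length $\sigma(\zeta)$,
and define $\be$, $L$ and $V$ as in Theorem \ref{main}. In Case I, put $V=\emptyset$.
Let $X_\rin(\psi)$ be the point of the inlet with stream function $\psi$, and define a continuous map on $S^+$ by
$$
X(\varphi,\psi)=x+iy=X_\rin(\psi)+\int_0^\varphi\frac{\ee^{i\theta}}q(t,\psi)\,dt .
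$$

\begin{lemma}
\label{map}
$X$ is a homeomorphism of $S^+$ onto the closure of $\Omega\setminus V$,
and a $C^1$ diffeomorphism of $G^+$ onto $\overline\Omega\setminus V$.
On the latter set its inverse $(\varphi,\psi)$ satisfies
$\nabla\varphi=q\ee^{i\theta}$ and $\nabla\psi=i\rho q\ee^{i\theta}$.
\end{lemma}

\begin{proof}
The system \eqref{chap} is equivalent to
$\partial_\psi(\ee^{i\theta}/q)=\partial_\varphi(i\ee^{i\theta}/(\rho q))$,
and $X_\rin'=i\ee^{i\theta}/(\rho q)$ at $\varphi=0$. Hence
\begin{align}
\label{dX}
X_\varphi=\frac{\ee^{i\theta}}q,\qquad X_\psi=\frac{i\ee^{i\theta}}{\rho q}\qquad\mbox{on }G^+.
\end{align}
So $X$ is a local diffeomorphism there, and its local inverse has the stated gradients.

Since $0\le\theta<\pi/2$ on $S^+$, $x$ is strictly increasing in $\varphi$ and nonincreasing in $\psi$,
while $y$ is nondecreasing in $\varphi$ and strictly increasing in $\psi$.
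Two distinct points of $S^+$ can be ordered so that either $\varphi_1\le\varphi_2$, $\psi_1<\psi_2$,
or $\varphi_1<\varphi_2$, $\psi_1\ge\psi_2$.
Then $y_1<y_2$ or $x_1<x_2$, respectively. So $X$ is injective.
It is proper, because $(x+y)_\varphi\ge1/c^*$.

The edges $\varphi=0$ and $\psi=0$ are mapped onto the inlet and the axis.
On the edge $\psi=m$ we have $X_\varphi=\ee^{i\Theta(\sigma)}\sigma'$ in $G$, and $X_\varphi=\be/c^*$ outside $G$.
So this edge is mapped onto the wall in Case I, and onto the wall up to $P_0$ followed by $L$ in Case II.
Thus $X(\partial S^+)=\partial(\Omega\setminus V)$.
The image of the interior of $S^+$ is open and connected.
By injectivity it lies in $\mathbb R^2\setminus\partial(\Omega\setminus V)$, and by properness it is closed in this set.
It is therefore one of the two components of this set. As it lies in $y>0$, it is $\Omega\setminus V$.
\end{proof}

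\begin{proof}[Proof of Theorem \ref{main}, except for uniqueness]
Let $(\varphi,\psi)$ be the inverse of $X$.
Then $\varphi\in C^2(\overline\Omega\setminus V)$ and $c_1\le q<c^*$ there.
In Case II, define on $V$
$$
\varphi(Z)=\zeta+c^*\be\cdot(Z-P_0),\qquad\psi(Z)=m .
$$
By Proposition \ref{vac} and Lemma \ref{map}, the values and the gradients of both functions match along $L$.
So $\varphi,\psi\in C^1(\overline\Omega)$ and $\nabla\psi=i\rho\nabla\varphi$ everywhere.
This gives \eqref{p1}, and also \eqref{p3} and \eqref{p4}, since $\psi$ is constant on the axis and on the wall.
The inlet conditions hold by construction, and (i) follows from Proposition \ref{vac}.

By \eqref{grad}, \eqref{der} and \eqref{asy},
\begin{align}
\label{est}
|\nabla q|+(c^*-q)^{1/2}|\nabla\theta|\le C(U+U^\sharp)\quad\mbox{on }\overline\Omega\setminus V .
\end{align}
Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a horizontal segment, starting from the left one,
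followed by a vertical segment. Moreover, $q$ is continuous on $\overline\Omega$ and constant on $V$.
So \eqref{bound} shows that $q$ is Lipschitz continuous on bounded sets,
and Lemma \ref{glob} gives (iii) and the last assertion of Case I.

On the wall before $P_0$ we have $\delta\le M(\zeta-\varphi)\le C(x_0-x)$. With \eqref{asy}, this is (ii).

The limits in (iv) follow from \eqref{est} and Lemma \ref{decay} (i).
As $q$ is constant on $V$, they imply $q\in C^1(\overline\Omega\setminus\{P_0\})$.
If $\gamma\le2$, then $\rho q$ is a $C^1$ function of $q\in[c_1,c^*]$ and $\rho\le C(c^*-q)^{1/2}$.
So the first derivatives of $\rho q\ee^{i\theta}$ also tend to zero at $L\setminus\{P_0\}$, which completes (iv).

For (v), Lemma \ref{decay} (ii) and \eqref{der} give $\theta_\varphi\asymp\delta$ and $\nu_\varphi\tan\mu=O(\delta^2)$.
Since $i\ee^{i\theta}\cdot\bv\to i\be\cdot\bv>0$, \eqref{grad} yields
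$\nabla q\cdot\bv\asymp\delta\asymp(c^*-q)^{1/2}$.
For $\bv=(-1,f'(x_0))$ we have $\bv\cdot i\be=2\sin\theta_0$, which is positive by Proposition \ref{vac}.
The last limit follows, because $(\gamma+1)/(4\gamma-4)>1/2$ for $\gamma<3$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Let $\hat\varphi$ be any solution in the sense of Definition \ref{def}, and mark its quantities with a hat.
We keep the coordinates $X$, the rays and the operator $D$ of the solution constructed above.

{\bf Step I}\quad $\nabla\hat\varphi=\nabla\varphi$ on $\overline\Omega\setminus V$.

Fix a set $K$ as in \eqref{K}.
The two gradients agree on the inlet, so there is a largest $t_0\in[0,T]$
such that they agree on $X(K^+\cap\{\varphi\le t_0\})$. Suppose that $t_0<T$.
We work in a neighborhood of $X(K^+\cap\{\varphi=t_0\})$ in $\overline\Omega$ so small that
$\hat q$ stays in a compact subset of $(c_*,c^*)$ and $|\hat\theta-\theta|<1$.
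There the slip conditions give $\hat\theta=\theta$ on the axis and on the wall.
Moreover, $\hat\rho$ is Lipschitz continuous and bounded below by a positive constant, so
$\Delta\hat\varphi=-\nabla\hat\rho\cdot\nabla\hat\varphi/\hat\rho$ is bounded and $\hat\varphi\in H^2_{\rm loc}$ in the interior.
Hence $\hat\nu$ and $\hat\theta$ satisfy \eqref{intr} and \eqref{riem} almost everywhere.
By \eqref{intr}, $\nabla\hat\theta$ is bounded, so $\hat\theta$ is locally Lipschitz continuous up to the boundary.

Pull $\hat\nu$ and $\hat\theta$ back by $X$, extend them evenly and oddly, and set $\eta=\hat\nu-\hat\theta-w$.
Near $K\cap\{\varphi=t_0\}$ this function is Lipschitz continuous and takes equal values at $\psi=\pm m$.
For $\psi>0$, \eqref{dX} and \eqref{riem} give
$$
q\cos\mu\;D\eta=\big(\ee^{i(\theta+\mu)}-\ee^{i(\hat\theta+\hat\mu)}\big)\cdot\nabla(\hat\nu-\hat\theta),
$$
and for $\psi<0$ the same holds at the mirror point with the other signs in \eqref{riem}.
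Thus $|D\eta|\le C(|\eta|+|\eta^\sharp|)$ almost everywhere.
The flow along rays is bi-Lipschitz, so this inequality can be integrated along almost every ray,
and then along every ray by continuity.
Rays of points of $K$ stay in $K$, $\eta$ has no jump at reflections, and $\eta=0$ on $K\cap\{\varphi=t_0\}$.
Gronwall's inequality gives $\eta=0$ on $K\cap\{t_0\le\varphi\le t\}$ for some $t>t_0$, a contradiction.
Hence $t_0=T$, and Step I follows since the sets $K$ exhaust $G$.

{\bf Step II}\quad $\hat\rho=0$ on $V$ in Case II.

By Step I and continuity, $\nabla\hat\varphi=c^*\be$ and $\hat\rho=0$ on $L$.
Let $Z\in V$. The height of the wall above $L$ is nondecreasing in $x$,
so for large $t$ the segment from $Z$ to $P_0+t\be$ lies in $V$.
Since $|\nabla\hat\varphi|\le c^*$,
\begin{align}
\label{bus}
\hat\varphi(Z)-\hat\varphi(P_0)\ge c^*\lim_{t\to+\infty}\big(t-|P_0+t\be-Z|\big)=c^*\be\cdot(Z-P_0)\ge0 .
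\end{align}
Thus $\hat\varphi$ is bounded below on $V$.

As $\Omega$ is simply connected, \eqref{p1} gives $\hat\psi\in C^1(\overline\Omega)$ with
$\nabla\hat\psi=i\hat\rho\nabla\hat\varphi$.
It is constant on $L$, and on the wall by \eqref{p4}, hence on $\partial V$.
From an interior point of $V$, follow an integral curve of $-\nabla\hat\varphi$, which exists by Peano's theorem.
Its speed is at most $c^*$, and $\hat\varphi$ decreases along it at a rate at least $c_*^2$.
By \eqref{bus} it reaches $\partial V$ in finite time.
Since $\hat\psi$ is constant along the curve, $\hat\psi$ is constant on $V$.
So $\hat\rho=0$ in the interior of $V$.
Every other point of $V$ lies on $L$ or is a limit of interior points. Hence $\hat\rho=0$ on $V$,
and the two solutions have the same density and momentum.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
G. Barles and B. Perthame,
Discontinuous solutions of deterministic optimal stopping time problems,
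{\it RAIRO Mod\'el. Math. Anal. Num\'er.}, 21 (1987), 557--579.

\bibitem{C}
G. Chen,
Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations,
{\it Indiana Univ. Math. J.}, 66 (2017), 725--740; arXiv:1508.04337.

\bibitem{CQ}
S. Chen and A. Qu,
Interaction of rarefaction waves and vacuum in a convex duct,
{\it Arch. Ration. Mech. Anal.}, 213 (2014), 423--446.

\bibitem{CF}
R. Courant and K. O. Friedrichs,
{\it Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Lai}
G. Lai,
Global non-isentropic rotational supersonic flows in a semi-infinite divergent duct,
{\it SIAM J. Math. Anal.}, 52 (2020), 5121--5154; arXiv:1907.05221.

\bibitem{Lax}
P. D. Lax,
Development of singularities of solutions of nonlinear hyperbolic partial differential equations,
{\it J. Math. Phys.}, 5 (1964), 611--613.

\bibitem{Li}
T.-T. Li,
{\it Global Classical Solutions for Quasilinear Hyperbolic Systems}, Masson, Paris, and Wiley, Chichester, 1994.

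\bibitem{Lin}
L.-W. Lin,
On the vacuum state for the equations of isentropic gas dynamics,
{\it J. Math. Anal. Appl.}, 121 (1987), 406--425.

\bibitem{PR}
A. Pandey and T. Raja Sekhar,
Global structure of two-dimensional rotational supersonic flows in a diverging duct,
arXiv:2612.06979.

\bibitem{QWZ}
L. Qian, C. Wang and Z. Zhang,
Continuous sonic-supersonic flows in two-dimensional infinitely long divergent nozzles,
arXiv:2609.23415.

\bibitem{WX}
C. Wang and Z. Xin,
Global smooth supersonic flows in infinite expanding nozzles,
{\it SIAM J. Math. Anal.}, 47 (2015), 3151--3211; arXiv:1410.3937.

\bibitem{WX2}
C. Wang and Z. Xin,
Smooth transonic flows in de Laval nozzles,
arXiv:1304.2473.

\end{thebibliography}

\end{document}
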